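# Symbol lengths of pullbacks and Massey products over arbitrary fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Positselski's conjecture that the pullbacks of a fixed mod-$p$ cohomology class to absolute Galois groups have bounded symbol length. Efrat had proved this for pro-$p$ groups of elementary type. His Massey symbol length conjecture follows. We also show that the optimal bounds for arbitrary fields are much larger than those for groups of elementary type. For $m$-fold Massey products the optimal bound is exactly $m-1$ in elementary type, but grows at least quadratically over arbitrary fields. The main tool is an exponential lower bound in the Brauer group: there are algebras of degree $p^s$ and exponent $p$ with symbol length $p^{s-1}$.

## 1. Introduction

Fix a prime $p$. For a profinite group $G$ write $H^n(G)=H^n(G,\mathbb F_p)$. All homomorphisms and cochains are continuous. A *symbol* in $H^n(G)$, $n\ge1$, is a cup product of $n$ elements of $H^1(G)$. The *symbol length* $\operatorname{sl}(\alpha)$ is the least number of symbols with sum $\alpha$. It does not increase under pullback.

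Call a field *admissible* if it contains a root of unity of order $p$. For a profinite group $\Gamma$ and $\omega\in H^n(\Gamma)$, put
$$M(\omega)=\sup\{\operatorname{sl}(\rho^*\omega): F\text{ admissible},\ \rho\colon G_F\to\Gamma\},$$
where $G_F$ is the absolute Galois group. Define $M_{\rm ET}(\omega)$ in the same way, using pro-$p$ groups of elementary type (see §5) in place of the groups $G_F$.

Let $\mathbb U_m$, $m\ge2$, be the group of upper unitriangular $(m+1)\times(m+1)$ matrices over $\mathbb F_p$. The upper right corner gives a central extension
$$1\to\mathbb F_p\to\mathbb U_m\to\overline{\mathbb U}_m\to1,$$
with class $\omega_m\in H^2(\overline{\mathbb U}_m)$. In Dwyer's description, as used in [E22], the elements of $m$-fold Massey products in $H^2(G)$ are the pullbacks of $\omega_m$. Put $M(m,p)=M(\omega_m)$.

### Previous results

Positselski conjectured that $M(\omega)<\infty$ whenever $\Gamma$ is a pro-$p$ group [E22, Conjecture 1.1]. Efrat [E22] proved that $M_{\rm ET}(\omega)<\infty$. If $\Gamma$ is a finite $p$-group whose largest abelian subgroup has order $p^l$, his results give
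$$M_{\rm ET}(\omega)\le\sum_{i=0}^{n-1}\binom li. \tag{1}$$
He deduced that
$$M_{\rm ET}(\omega_m)\le\lfloor m^2/4\rfloor+m. \tag{2}$$

His survey [E25, §16.5] states the finiteness of $M(m,p)$ as the *Massey symbol length conjecture*. Trivially $M(2,p)=1$. The vanishing theorem for triple Massey products, due to Matzri, Efrat–Matzri and Mináč–Tân, gives $M(3,p)\le2$; see [E22, §1]. Merkurjev and Scavia observed that $M(4,2)\le4$; see [E25, §16.5].

For central simple algebras of degree $p^s$ and exponent $p$, the lower bounds on symbol length that I know of are linear in $s$. They are due to Tignol and Jacob; see [ABGV, §3]. Tignol [T] proved that a *cyclic* algebra of degree $p^s$ and exponent $p$ over an admissible field has symbol length at most $p^{s-1}$.

### New results

The first theorem removes the elementary type hypothesis from the main theorem of [E22] and proves both conjectures.

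**Theorem A.** *For every profinite group $\Gamma$, every $n\ge1$ and every $\omega\in H^n(\Gamma)$, one has $M(\omega)<\infty$. In particular, $M(m,p)<\infty$ for all $m$ and $p$.*

Our lower bounds come from the next theorem, which holds in every characteristic.

**Theorem B.** *Let $F$ be a field and let $\alpha\in\operatorname{Br}(F)$ have order $p^s$, $s\ge1$. Let $Y$ be the Severi–Brauer variety of an algebra of class $p\alpha$, and let $K=F(Y)$, so that $p\alpha_K=0$. If $\alpha_K=[C_1]+\dots+[C_\ell]$ for central simple $K$-algebras $C_i$, then*
$$\sum_{i=1}^{\ell}(\deg C_i-1)\ge(p-1)p^{s-1}.$$
*In particular, if all $C_i$ have degree $p$, then $\ell\ge p^{s-1}$.*

Thus Tignol's upper bound is sharp for all $p$ and $s$ (see §4).

**Theorem C.**

1. *For all $n\ge2$ and $s\ge1$ there are a group $\Gamma$ of order $p^{3s+n-3}$ and a class $\omega\in H^n(\Gamma)$ with $M(\omega)\ge p^{s-1}$. Hence in each degree $n\ge 2$, neither (1) nor any other bound polynomial in $\log|\Gamma|$ holds for all admissible fields.*
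2. *If $q_1,q_2\ge1$ are powers of $p$ and $m\ge q_1+q_2$, then $M(m,p)\ge q_1q_2$. Consequently*
$$M(m,p)\ge\frac{m^2}{(p+1)^2}\ \text{ for all }m\ge2,\qquad M(m,p)\ge\frac{m^2}{4}\ \text{ for }m=2p^j,$$
*and $M(4,2)=4$.*

Finally, we replace (2) by the exact value.

**Theorem D.** *Let $G$ be a pro-$p$ group of elementary type and $\alpha\in H^2(G)$. Then $p^{\operatorname{sl}(\alpha)}$ is the least index of an open subgroup on which $\alpha$ vanishes. Moreover,*
$$M_{\rm ET}(\omega_m)=m-1\qquad(m\ge2).$$

The bound in Theorem A is not explicit in general. Corollary 2.2 gives an explicit bound in degree $2$ for fields containing a finite or algebraically closed field. We do not determine the growth rate of $M(m,p)$.

Standard facts on Brauer groups, Severi–Brauer varieties and residues can be found in [GS].

## 2. Proof of Theorem A

We use the following part of the Rost–Voevodsky norm residue theorem [V]: if $E$ is admissible, every element of $H^n(G_E)$ is a sum of symbols.

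We apply it to a torsor that specializes to every $\rho$. Bounding symbol length by means of a generic object is a known method. It is folklore for algebras of fixed degree and exponent (see [Ma, §1]), and related arguments appear in [Sa], [Kr] and [Fi]. Working over
$$R=\mathbb Z[1/p,\zeta_p]$$
lets us treat all characteristics at once.

**Lemma 2.1.** *Let $X$ be a Noetherian $R$-scheme and $\xi\in H^n_{\text{ét}}(X,\mathbb F_p)$, $n\geq 1$. The restrictions $\xi_x\in H^n(G_{\kappa(x)})$, where $x$ runs over all points of $X$, have bounded symbol length.*

*Proof.* By Noetherian induction we may assume that $X$ is integral and that the assertion holds on each proper closed subscheme. The function field $E$ of $X$ is admissible, so
$$\xi_E=\sum_{i=1}^{r}\chi_{i1}\cup\dots\cup\chi_{in}$$
for some $r$ and some $\chi_{ij}\in H^1(G_E)$.

The ring $H^*(G_E)$ is the direct limit of the rings $H^*_{\text{ét}}(U,\mathbb F_p)$ over the nonempty affine open sets $U\subset X$ [Mi, III.1.16]. Hence there is such a $U$ to which all $\chi_{ij}$ extend and on which the displayed identity holds. Then $\operatorname{sl}(\xi_x)\le r$ for all $x\in U$. The induction hypothesis applies to $X\setminus U$. ∎

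*Proof of Theorem A.* The class $\omega$ is inflated from a finite quotient, so we may assume that $\Gamma$ is finite. Choose a faithful finite $\Gamma$-set $\Omega$ and put
$$\widetilde X=\operatorname{Spec}R\bigl[t_i\ (i\in\Omega),\ (t_i-t_j)^{-1}\ (i\ne j)\bigr].$$
The points of $\widetilde X$ with values in a field $E$ over $R$ are the injective maps $u\colon\Omega\to E$. The group $\Gamma$ acts freely on them by $(u\gamma)(i)=u(\gamma i)$. Thus $\widetilde X\to X=\widetilde X/\Gamma$ is an étale $\Gamma$-torsor, and $X$ is of finite type over $R$.

The Hochschild–Serre edge map $H^n(\Gamma)\to H^n_{\text{ét}}(X,\mathbb F_p)$ of this torsor is compatible with base change. Let $\xi$ be the image of $\omega$.

Let $F$ be admissible and $\rho\colon G_F\to\Gamma$. If $F$ is finite, then $H^n(G_F)=0$ for $n\ge2$, so $\operatorname{sl}(\rho^*\omega)\le1$. Suppose that $F$ is infinite, and choose a homomorphism $R\to F$. By Galois descent, the maps $u\colon\Omega\to F^{\rm sep}$ satisfying
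$$g(u(i))=u(\rho(g)i)\qquad(g\in G_F,\ i\in\Omega)$$
form an $F$-structure on the vector space $(F^{\rm sep})^\Omega$. Since $F$ is infinite, they are Zariski dense, so one such $u$ is injective.

This $u$ is a point of $\widetilde X(F^{\rm sep})$ with $g(u)=u\rho(g)$. Its image is therefore an $F$-point of $X$, and the fibre over that point is the torsor defined by $\rho$. If $x\in X$ is the underlying point, then $\rho^*\omega$ is the restriction of $\xi_x$ along $\kappa(x)\hookrightarrow F$. Hence
$$\operatorname{sl}(\rho^*\omega)\le\operatorname{sl}(\xi_x).$$
Lemma 2.1 bounds the right side independently of $F$ and $\rho$. ∎

**Corollary 2.2.** *Let $\Gamma$ act faithfully on a set of $D$ elements and let $\omega\in H^2(\Gamma)$. Suppose that $F$ is admissible and contains a finite or algebraically closed field. Then $\operatorname{sl}(\rho^*\omega)\le p^D-1$ for all $\rho\colon G_F\to\Gamma$. For $m$-fold Massey products one can take $D=2p^{m-1}$.*

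*Proof.* We may assume that $F$ is infinite. Let $k\subset F$ be finite or algebraically closed. In the proof above, $\rho^*\omega$ is defined over the admissible field $k\cdot\kappa(x)\subset F$. This field has transcendence degree at most $D$ over $k$, so it is $C_{D+1}$ by the Lang–Nagata theorem. Matzri [Ma, Theorem 4.4] proved that over an admissible $C_r$ field every class in $H^2$ has symbol length at most $p^{r-1}-1$. This gives the bound.

Deleting the first, respectively the last, row and column embeds $\overline{\mathbb U}_m$ in a product of two copies of the unitriangular $m\times m$ group. Each copy acts faithfully on the $p^{m-1}$ column vectors with last coordinate $1$. ∎

## 3. Proof of Theorem B

Karpenko [Ka] used the $K$-theory of Severi–Brauer varieties to prove indecomposability of algebras over fields such as $K$. Our argument is in that spirit, and in the spirit of the degree formula for the Euler characteristic [H]. It needs only a Hilbert polynomial in two variables.

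Put
$$N=p^s,\qquad e=\sum_i(\deg C_i-1),\qquad r=\dim Y,$$
and write $Y=\operatorname{SB}(B)$, where $[B]=p\alpha$.

**Step 1: a subvariety with Euler characteristic one.** Choose an $F$-algebra $A$ of class $\alpha$ whose degree is divisible by $\prod_i\deg C_i$, and let $X=\operatorname{SB}(A)$. Then
$$A_K\cong C_1\otimes\dots\otimes C_\ell\otimes \operatorname{Mat}_t(K)$$
for some $t$. The tensor product of ideals defines the Segre closed embedding
$$\operatorname{SB}(C_1)\times\dots\times\operatorname{SB}(C_\ell)\times\mathbb P^{t-1}_K\hookrightarrow X_K.$$
Fixing a rational point of the last factor, we obtain a closed subvariety $Z\cong\prod_i\operatorname{SB}(C_i)$ of $X_K$. It is a form of a product of projective spaces, so
$$\dim Z=e,\qquad\chi(Z,\mathcal O_Z)=1.$$

Let $W$ be the closure of $Z$ in $X\times_FY$, with its reduced structure. Then $\dim W=e+r$, and the generic fibre of $W\to Y$ is $Z$.

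Choose a finite Galois extension $E/F$ splitting $A$ and $B$. Then $(X\times Y)_E$ is a product of two projective spaces. For $x,y\in\mathbb Z$ put
$$P(x,y)=\chi\bigl(W_E,\mathcal O(x,y)|_{W_E}\bigr).$$
By Snapper's theorem [Kl, Ch. I, §1], $P$ is an integer-valued polynomial of total degree at most $\dim W=e+r$.

**Step 2: the top difference in $y$.** Let $\Delta f(x,y)=f(x,y+1)-f(x,y)$. We claim that
$$(\Delta^rP)(0,0)=1. \tag{3}$$
Let $\pi\colon W_E\to Y_E=\mathbb P^r_E$ be the projection. The Leray spectral sequence and the projection formula give
$$P(0,y)=\sum_i(-1)^i\chi\bigl(\mathbb P^r_E,(R^i\pi_*\mathcal O_{W_E})(y)\bigr).$$
The $r$-th difference of the Hilbert polynomial of a coherent sheaf on $\mathbb P^r$ is its generic rank. By flat base change, $R^i\pi_*\mathcal O_{W_E}$ has generic rank $\dim_KH^i(Z,\mathcal O_Z)$. So the left side of (3) equals $\chi(Z,\mathcal O_Z)=1$.

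**Step 3: divisibility.** We claim that
$$P(x,y)\equiv0\pmod p\quad\text{whenever }N\nmid x+py. \tag{4}$$

Write $A_E=\operatorname{End}_E(V)$. By Skolem–Noether, each $\sigma\in\operatorname{Gal}(E/F)$ acts on $A_E$ as conjugation by a $\sigma$-semilinear bijection $u_\sigma$ of $V$. We have $u_\sigma u_\tau=c(\sigma,\tau)u_{\sigma\tau}$ for a cocycle $c$ with values in $E^\times$. In the same way, $B$ gives maps $u'_\sigma$ and a cocycle $c'$. Up to a common sign, the classes of $c$ and $c'$ are $\alpha$ and $p\alpha$.

The maps $u_\sigma,u'_\sigma$ act on the two tautological line bundles. They therefore lift the Galois action on $(X\times Y)_E$ to a projective action on $\mathcal O(x,y)$, with cocycle $c^{-x}c'^{-y}$. Since $W$ is defined over $F$, they induce semilinear bijections of $H^i(W_E,\mathcal O(x,y))$ with this same cocycle.

Let $h_i$ be the dimension of this $E$-vector space. Its top exterior power is one-dimensional, so $(c^{-x}c'^{-y})^{h_i}$ is a coboundary. Thus
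$$h_i(x+py)\alpha=0.$$
If $N\nmid x+py$, this forces $p\mid h_i$ for all $i$, which proves (4).

**Step 4: comparing (3) and (4).** Define commuting operators by
$$Tf(x,y)=f(x+1,y),\qquad Sf(x,y)=f(x-p,y+1).$$
Then $\Delta=T^pS-1=(T^p-1)+T^p(S-1)$. So (3) reads
$$1=\sum_{j=0}^r\binom rj\Bigl(T^{p(r-j)}(T^p-1)^j(S-1)^{r-j}P\Bigr)(0,0).$$
Choose $j$ whose summand is not divisible by $p$, and define $f\colon\mathbb Z\to\mathbb F_p$ by
$$f(x)=\bigl((S-1)^{r-j}P\bigr)(x,0)\bmod p.$$
This function has three properties.

* $(T-1)^{pj}f=(T^p-1)^jf\ne0$, by the choice of $j$.
* $(T-1)^{e+j+1}f=0$, since $(S-1)^{r-j}P$ has total degree at most $e+j$.
* $f(1)=\dots=f(N-1)=0$, by (4), since the shift defining $S$ preserves $x+py$.

The first two properties give $pj\le e+j$, that is,
$$e\ge(p-1)j.$$
The second is a linear recurrence of order $e+j+1$ with extreme coefficients $\pm1$. A nonzero solution cannot vanish at $e+j+1$ consecutive integers. The third property therefore gives
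$$e+j\ge N-1.$$
If $j\ge N/p$, the first inequality gives $e\ge N-N/p$. If $j\le N/p-1$, the second gives the same conclusion. This proves Theorem B. ∎

## 4. Proof of Theorem C

### The basic example

Let $N=p^s$ and let $k$ be any field containing a primitive $N$-th root of unity, for example $\mathbb C$. Fix such a root. For fields $L\supset k$ it gives identifications
$$H^2(G_L,\mathbb Z/N)=\operatorname{Br}(L)[N],\qquad H^2(G_L)=\operatorname{Br}(L)[p].$$
The inclusion of the second group in the first is induced by $\iota\colon\mathbb F_p\to\mathbb Z/N$, $1\mapsto N/p$. Symbols in $H^2(G_L)$ are classes of algebras of degree $p$.

Let $F=k(a,b)$ be a rational function field, and let $\chi_a,\chi_b\colon G_F\to\mathbb Z/N$ be the Kummer characters. The class $\chi_a\cup\chi_b$ is that of a cyclic algebra of degree $N$. It has order $N$, because its residue at $b=0$ is the class of $a^{\pm1}$ in $k(a)^\times/k(a)^{\times N}$.

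Let $K$ be the field attached to this class in Theorem B. It is a regular extension of $F$. For the rest of this section, let $\alpha\in H^2(G_K)$ be the class with
$$\iota_*\alpha=(\chi_a\cup\chi_b)_K.$$
Theorem B gives
$$\operatorname{sl}(\alpha)\ge p^{s-1}. \tag{5}$$
By Tignol's upper bound quoted in §1, equality holds.

### Proof of part 1

Let $\widetilde\Gamma_s=(\mathbb Z/N)^3$ be the Heisenberg group, with product
$$(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+xy').$$
Let $\Gamma_s$ be its quotient by the central subgroup $\{(0,0)\}\times\iota(\mathbb F_p)$, and let $\eta_s\in H^2(\Gamma_s)$ be the class of this extension. Then $|\Gamma_s|=p^{3s-1}$.

Let $c$ be a cocycle representing $\alpha$. There is a cochain $z\colon G_K\to\mathbb Z/N$ with
$$z(g)+z(h)-z(gh)+\chi_a(g)\chi_b(h)=\iota c(g,h).$$
Thus $g\mapsto(\chi_a(g),\chi_b(g),z(g))$ lifts a homomorphism $\rho\colon G_K\to\Gamma_s$, and this lift has factor set $c$. So $\rho^*\eta_s=\alpha$, and (5) proves the case $n=2$.

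To raise the degree, note that for admissible $L$ and $\gamma\in H^j(G_L)$, $j\geq1$,
$$\operatorname{sl}\bigl(\gamma\cup(t)\bigr)\ge\operatorname{sl}(\gamma), \tag{6}$$
where the left side is computed over $L((t))$. Indeed, the relation $(x)\cup(-x)=0$ lets us rewrite any symbol over $L((t))$ so that all entries but one are units. The residue of a symbol is therefore a symbol, possibly zero. The residue of $\gamma\cup(t)$ is $\pm\gamma$, and (6) follows.

Now take $\Gamma=\Gamma_s\times\mathbb F_p^{n-2}$, and let $\omega$ be the cup product of $\eta_s$ with the $n-2$ coordinate characters. Over $K((t_1))\cdots((t_{n-2}))$, the class $\alpha\cup(t_1)\cup\dots\cup(t_{n-2})$ is a pullback of $\omega$. By (5) and (6), its symbol length is at least $p^{s-1}$. ∎

### Two lemmas

For part 2 we show that $\alpha$ lies in a Massey product whose length has order of magnitude $\sqrt N$.

**Lemma 4.1.** *Let a profinite group $G$ act through $p$-groups on finite-dimensional $\mathbb F_p$-spaces $V_1,V_2$, and let $0\ne v_i\in V_i^G$. Suppose that $\gamma\in H^2(G)$ maps to zero in $H^2(G,V_1\otimes V_2)$ under $1\mapsto v_1\otimes v_2$. Then $\gamma$ is a pullback of $\omega_m$ for every $m\ge\max(2,\dim V_1+\dim V_2-1)$.*

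*Proof.* Adding a trivial summand to $V_1$, we may assume that $\dim V_1+\dim V_2=m+1$. Choose bases of $V_1$ and $V_2^*$ in which $G$ acts by upper unitriangular matrices $\rho_1(g)$ and $\rho_2(g)$. We can arrange that $v_1$ is the first basis vector of $V_1$ and that $v_2$ is the last coordinate function on $V_2^*$.

Identify $V_1\otimes V_2=\operatorname{Hom}(V_2^*,V_1)$ with a space of matrices, with action $g\cdot Q=\rho_1(g)Q\rho_2(g)^{-1}$. Then $v_1\otimes v_2$ is the matrix $J$ whose only nonzero entry is a $1$ in the upper right corner.

Let $c$ represent $\gamma$. By hypothesis there is a matrix-valued cochain $f$ with
$$f(g)+g\cdot f(h)-f(gh)=c(g,h)J.$$
Put
$$\tilde\rho(g)=\begin{pmatrix}\rho_1(g)&f(g)\rho_2(g)\\0&\rho_2(g)\end{pmatrix}\in\mathbb U_m.$$
The upper right block of $\tilde\rho(g)\tilde\rho(h)$ is
$$\bigl(g\cdot f(h)+f(g)\bigr)\rho_2(gh)=f(gh)\rho_2(gh)+c(g,h)J.$$
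Hence $\tilde\rho(g)\tilde\rho(h)=(I+c(g,h)E_{1,m+1})\tilde\rho(gh)$. So $\tilde\rho$ induces a homomorphism $\rho\colon G\to\overline{\mathbb U}_m$ with $\rho^*\omega_m=\gamma$. ∎

The next lemma begins with the corestriction argument behind Tignol's bound [T].

**Lemma 4.2.** *Let $L$ be admissible, let $q\geq1$ be a power of $p$, and let $\psi\colon G_L\to\mathbb Z/pq$ be surjective. Suppose that the class $\gamma=(\psi,d)$ of a cyclic algebra, with $d\in L^\times$, satisfies $p\gamma=0$. Let $g\in G_L$ act on $V=\mathbb F_p[t]/(t^{q+1})$ as multiplication by $(1+t)^{\psi(g)}$. Then $\gamma\in H^2(G_L)$ maps to zero in $H^2(G_L,V)$ under $1\mapsto t^q$.*

*Proof.* The action is well defined since $pq\ge q+1$. Let $L'/L$ be the extension of degree $q$ cut out by $\psi\bmod q$. The class $p\gamma$ is that of the cyclic algebra defined by $L'/L$ and $d$. It vanishes, so $d=N_{L'/L}(u)$ for some $u\in L'^\times$.

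Write $\psi|_{G_{L'}}=q\psi'$ with $\psi'\in H^1(G_{L'})$. The projection formula gives
$$\gamma=\operatorname{cor}_{L'/L}\bigl(\psi'\cup(u)\bigr).$$
For $g\in G_{L'}$ we have in $V$
$$g\cdot1-1=(1+t^q)^{\psi'(g)}-1=\psi'(g)t^q.$$
Thus $\psi'$ maps to zero in $H^1(G_{L'},V)$. Cup products and corestriction are natural in the coefficient module, so $\gamma$ maps to zero in $H^2(G_L,V)$. ∎

### Proof of part 2

Take the basic example with $N=pq_1q_2$. By (5), $\operatorname{sl}(\alpha)\ge q_1q_2$.

Let $L=K(a')$ with $a'^{q_1}=a$, and let $\psi=\chi_b\bmod pq_2$. Since $K/F$ is regular, $L/K$ is cyclic of degree $q_1$, and $\psi$ maps $G_L$ onto $\mathbb Z/pq_2$. Over $L$ we have $\chi_a=q_1\chi_{a'}$. Hence, in $\operatorname{Br}(L)$,
$$\alpha_L=\chi_{a'}\cup q_1\chi_b=(\psi,a'^{\pm1}).$$
The sign is immaterial.

Consider the following $G_K$-modules and invariant vectors:

* $V_1=\mathbb F_p[\operatorname{Gal}(L/K)]$, with $v_1$ the sum of the group elements;
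* $V_2=\mathbb F_p[t]/(t^{q_2+1})$, on which $g$ acts by $(1+t)^{\psi(g)}$, with $v_2=t^{q_2}$.

Shapiro's lemma identifies $H^2(G_K,V_1\otimes V_2)$ with $H^2(G_L,V_2)$. Under this identification, the map $V_2\to V_1\otimes V_2$, $v\mapsto v_1\otimes v$, induces restriction to $G_L$. By Lemma 4.2, $\alpha$ therefore maps to zero under $1\mapsto v_1\otimes v_2$.

Since $\dim V_1+\dim V_2-1=q_1+q_2$, Lemma 4.1 shows that $\alpha$ is a pullback of $\omega_m$ for every $m\ge q_1+q_2$. This proves $M(m,p)\ge q_1q_2$.

For arbitrary $m\ge2$, let $q$ be the power of $p$ with $2q\le m<2pq$. If $m<(p+1)q$, take $q_1=q_2=q$, which gives
$$M(m,p)\ge q^2>m^2/(p+1)^2.$$
Otherwise take $q_1=q$ and $q_2=pq$, which gives
$$M(m,p)\ge pq^2>m^2/(4p)\ge m^2/(p+1)^2.$$
For $m=2p^j$, take $q_1=q_2=p^j$. In particular $M(4,2)\ge4$. The reverse inequality is the observation of Merkurjev and Scavia quoted in §1. ∎

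## 5. Proof of Theorem D

We recall the definition from [E22]. Consider pairs $(G,\theta)$, where $G$ is a pro-$p$ group and $\theta\colon G\to1+p\mathbb Z_p$ is a homomorphism. The pairs of *elementary type* are obtained from building blocks by finitely many free pro-$p$ products and extensions. An *extension* of $(G_0,\theta)$ is $Z\rtimes G_0$, where $Z\cong\mathbb Z_p$, the group $G_0$ acts on $Z$ through $\theta$, and $\theta$ is extended trivially on $Z$.

The building blocks are the trivial group, $\mathbb Z_p$ with any $\theta$, and the maximal pro-$p$ Galois groups, with their cyclotomic characters, of the admissible finite extensions of $\mathbb Q_p$ and (for $p=2$) of $\mathbb R$. All groups of elementary type are finitely generated.

We use the following facts, all recalled in [E22, §§2, 3, 7].

* **(F1)** For a building block, either $H^2=0$, or $\dim H^2=1$ and the cup product on $H^1\neq 0$ is nondegenerate.
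* **(F2)** Restriction gives $H^i(G_1*G_2)\cong H^i(G_1)\oplus H^i(G_2)$ for $i\ge1$.
* **(F3)** (Wadsworth [W].) Let $G=Z\rtimes G_0$ be an extension of any pair, and let $\beta\in H^1(G)$ be nonzero on $Z$. Then $H^1(G)=H^1(G_0)\oplus\mathbb F_p\beta$. Every element of $H^2(G)$ is uniquely of the form $\alpha_0+\beta\cup\chi$ with $\alpha_0\in H^2(G_0)$ and $\chi\in H^1(G_0)$. Here inflation is omitted from the notation.
* **(F4)** (Efrat [E98, Remark 3.4].) Every pair of elementary type is the maximal pro-$p$ Galois group $\operatorname{Gal}(F(p)/F)$ of an admissible field, with its cyclotomic character.

**Lemma 5.1.** *Let $G=Z\rtimes G_0$ be an extension of a pair of elementary type. Let $U\le G$ be open, with image $U_0\le G_0$. Then $U\to U_0$ has a homomorphic section.*

*Proof.* Write $U\cap Z=p^jZ$. There is a cocycle $c\colon U_0\to Z/p^jZ$ such that
$$U=\{(z,g):g\in U_0,\ z\bmod p^jZ=c(g)\}.$$
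By (F4), we may identify $U_0$ with $\operatorname{Gal}(F(p)/L)$ for some $L$, and $Z$ with $\varprojlim\mu_{p^i}$. By Hilbert's Theorem 90, $c(g)=g(y)/y$ for some $y\in F(p)^\times$. Choose compatible $p^i$-th roots $y_i\in F(p)$ of $y$. The elements $g(y_i)/y_i\in\mu_{p^{i+j}}$ define a cocycle $U_0\to Z$ lifting $c$. Its graph is the required section. ∎

For a subspace $\Lambda\subset H^1(G)$, put $G_\Lambda=\bigcap_{\chi\in\Lambda}\ker\chi$. Let $\Lambda H^1(G)\subset H^2(G)$ be the span of the cup products with one factor in $\Lambda$. The extension step in the next proof is modelled on Witt's index formula for Laurent series fields.

**Proposition 5.2.** *Let $G$ be of elementary type, $\Lambda\subset H^1(G)$ a subspace, and $d\ge0$ an integer. Suppose that $\alpha\in H^2(G)$ vanishes on an open subgroup $U\le G_\Lambda$ with $[G_\Lambda:U]\le p^d$. Then $\alpha$ is a sum of $d$ symbols modulo $\Lambda H^1(G)$.*

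*Proof.* We use induction on the construction of $G$. Zero counts as a symbol.

*Building blocks.* If $\Lambda\ne0$ or $d\ge1$, the assertion follows from (F1). Otherwise $U=G$ and $\alpha=0$.

*Free products.* Let $G=G_1*G_2$, and let $\Lambda_i$ be the restriction of $\Lambda$ to $G_i$. The group $U\cap G_i$ has index at most $p^d$ in $G_\Lambda\cap G_i=(G_i)_{\Lambda_i}$. By induction, $\alpha|_{G_i}$ is a sum of $d$ symbols modulo $\Lambda_iH^1(G_i)$. By (F2), a pair of symbols, one on each factor, is a single symbol on $G$, and
$$\Lambda H^1(G)=\Lambda_1H^1(G_1)\oplus\Lambda_2H^1(G_2).$$
The assertion follows.

*Extensions.* Let $G=Z\rtimes G_0$. Put $\Lambda_0=\Lambda\cap H^1(G_0)$ and $H=(G_0)_{\Lambda_0}$. Choose $\beta$ as in (F3), taking $\beta\in\Lambda$ if $\Lambda\ne\Lambda_0$. Write $\alpha=\alpha_0+\beta\cup\chi$.

The image of $G_\Lambda$ in $G_0$ is $H$. This is clear if $\Lambda=\Lambda_0$. Otherwise $\Lambda=\Lambda_0\oplus\mathbb F_p\beta$, and any element of $H$ can be multiplied by an element of $Z$ so that $\beta$ vanishes on it. Hence the image $U_0$ of $U$ satisfies $[H:U_0]\le p^d$.

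Suppose first that $\beta\in\Lambda$ or $\chi\in\Lambda$. Then $\beta\cup\chi$ lies in $\Lambda H^1(G)$ and vanishes on $U$. So $\alpha_0$ vanishes on $U$, and by Lemma 5.1 it vanishes on $U_0$. The induction hypothesis for $(G_0,\Lambda_0,\alpha_0)$ finishes this case.

In the remaining case, $\Lambda=\Lambda_0$ and $\chi\notin\Lambda$. Put
$$\Lambda'=\Lambda+\mathbb F_p\chi,\qquad H'=(G_0)_{\Lambda'},\qquad U_0'=U_0\cap H'.$$
Then $[H:H']=p$ and $G_\Lambda=Z\rtimes H$, so
$$[Z:U\cap Z]\,[H:U_0]\le p^d.$$

We claim that $[H':U_0']\le p^{d-1}$. If $Z\not\subset U$, then $[H':U_0']\le[H:U_0]\le p^{d-1}$. If $Z\subset U$, then $U=Z\rtimes U_0$, and uniqueness in (F3), applied to $U$, gives $\chi|_{U_0}=0$. Thus $U_0'=U_0$ and $[H':U_0']=[H:U_0]/p\le p^{d-1}$. This proves the claim, and in particular $d\ge1$.

Both $\alpha$ and $\chi$ vanish on the preimage of $U_0'$ in $U$. By Lemma 5.1, $\alpha_0$ vanishes on $U_0'$. The induction hypothesis for $(G_0,\Lambda',\alpha_0)$ now gives
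$$\alpha_0\equiv\varphi\cup\chi+\sigma\pmod{\Lambda H^1(G_0)},$$
where $\varphi\in H^1(G_0)$ and $\sigma$ is a sum of $d-1$ symbols. Therefore $\alpha\equiv(\varphi+\beta)\cup\chi+\sigma$ modulo $\Lambda H^1(G)$, as required. ∎

*Proof of Theorem D.* A class $\sum_{i=1}^d\chi_i\cup\varphi_i$ vanishes on $\bigcap_i\ker\chi_i$, which has index at most $p^d$. Proposition 5.2 with $\Lambda=0$ gives the converse. This proves the first assertion.

The matrices in $\mathbb U_m$ with first row $(1,0,\dots,0)$ form a subgroup. It maps isomorphically onto a subgroup of index $p^{m-1}$ in $\overline{\mathbb U}_m$, on which $\omega_m$ therefore vanishes. So every pullback of $\omega_m$ vanishes on an open subgroup of index at most $p^{m-1}$. Hence $M_{\rm ET}(\omega_m)\le m-1$.

For the reverse inequality, take the group $G=\mathbb Z_p^{2(m-1)}$, which is of elementary type. Its cohomology is the exterior algebra on characters $x_2,\dots,x_m,y_2,\dots,y_m$. The map
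$$g\longmapsto I+\sum_{i=2}^m\bigl(x_i(g)E_{1,i}+y_i(g)E_{i,m+1}\bigr)$$
induces a homomorphism $G\to\overline{\mathbb U}_m$ that pulls $\omega_m$ back to $\sum_{i=2}^m x_i\cup y_i$. This alternating form has rank $2(m-1)$, while a symbol has rank at most $2$. Its symbol length is therefore $m-1$. ∎

**Remark.** If $q_1,q_2>1$, then $q_1q_2>q_1+q_2-1$. By Theorem D, the homomorphism $G_K\to\overline{\mathbb U}_{q_1+q_2}$ constructed in §4 therefore factors through no pro-$p$ group of elementary type. This does not contradict the Elementary Type Conjecture, which concerns only finitely generated maximal pro-$p$ Galois groups.
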